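\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,tikz}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the diameter bound for tree associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The skeleton of the associahedron of a graph $G$ is the rotation graph of the search trees on $G$. Cardinal, Langerman, and P\'erez-Lantero proved that its largest diameter, over all trees $G$ on $n$ vertices, is $\Theta(n\log n)$.

We give a short proof of this theorem. The lower bound follows from a single observation on how a rotation changes a root-to-vertex path, and needs neither projections of search trees nor induction. For every $n$, it yields two search trees on a binomial tree whose rotation distance is exactly the total number of ones in the binary expansions of $0,1,\ldots,n-1$.
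\end{abstract}

\maketitle

\section{Introduction}

Any two binary search trees on the same keys are connected by a sequence of rotations, and the resulting graph is the skeleton of the {\em associahedron}. Its diameter is linear in the number of keys, and is known exactly through the work of Sleator, Tarjan, and Thurston~\cite{STT88} and Pournin~\cite{P14}.

Replacing the ordered set of keys by a connected graph leads to the {\em graph associahedra} of Carr and Devadoss~\cite{CD06} and Postnikov~\cite{P09}. Manneville and Pilaud~\cite{MP15} observed that the diameter is $O(n\log n)$ when the graph is a tree on $n$ vertices, and asked whether this is tight. Cardinal, Langerman, and P\'erez-Lantero~\cite{CLP18} showed that it is. They define the projection of a search tree on a subtree, prove that it is well defined and compatible with rotations, and use it in an induction on complete binary trees with leaves in bit-reversal order. Each step of the induction counts alternations between the two halves of the tree. The later $\Omega(n\log n)$ bounds for graphs of pathwidth two~\cite{CPV22} and for caterpillars~\cite{B22} also rely on projections.

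We show that the count of alternations is enough on its own. If it is carried out along the path to one {\em fixed} vertex, skipping the vertices outside a connected set, then it can be applied directly to the original rotation sequence, and there is nothing to project. We also choose the tree so that the two distant search trees are the tree itself and the path $n-1,\ldots,1,0$. The bound then holds for every $n$, is exact for this pair, and has twice the leading constant given by the recurrence in~\cite{CLP18}.

The idea of summing alternations over a hierarchy of sets is due to Wilber~\cite{W89}, and underlies the interleave bound of Demaine et al.~\cite{DHIP07}. Bose et al.~\cite{BCIKL20} extended that bound to the cost of searches in search trees on trees. For rotation distances, the closest arguments are the merging step of~\cite{CLP18}, of which our Lemma~\ref{lem:blocks} is a local version, and Berendsohn's use of Wilber's bound~\cite{B22}. Our grouping of integers by their low-order bits plays the role of the bit-reversal permutation in~\cite{W89,CLP18}.

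Section~\ref{sec:def} recalls the definitions. Section~\ref{sec:statement} states the theorem and contains the standard upper bound. The lower bound is proved in Section~\ref{sec:proof}. Logarithms are in base two.

\section{Definitions}
\label{sec:def}

\subsection{Search trees}

\begin{definition}
A {\em search tree} on a connected graph $G$ is obtained by choosing a vertex $r$ as the root, and attaching below $r$ one search tree on each connected component of $G-r$.
\end{definition}

In particular, a vertex and its descendants induce a connected subgraph of $G$. By the {\em subtrees of} a vertex we mean those rooted at its children. The {\em search path} of a vertex $c$ is the sequence of vertices met in the search tree from the root down to $c$, both included.

\subsection{Related structures}

Search trees on a path are binary search trees. On general graphs they are also called elimination trees, and they are in bijection with the maximal tubings of~\cite{CD06}. See~\cite[Section~2.2]{CLP18} for a survey of these and other equivalent notions, none of which is needed here.

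\subsection{Rotations}

Let $v$ be a child of $u$ in a search tree on $G$. The {\em rotation on $u$ and $v$} puts $v$ in the place of $u$ and makes $u$ a child of $v$. A subtree of $v$ is handed over to $u$ if it contains a neighbor of $u$ in $G$, and stays with $v$ otherwise. The other subtrees of $u$ stay with $u$. The result is again a search tree, and a second rotation on the same two vertices restores the original one.

The {\em rotation graph} $\mathcal R(G)$ joins two search trees on $G$ when they differ by one rotation. It is the skeleton of the graph associahedron of $G$. Distances in it are called {\em rotation distances}, and its diameter is denoted by $\delta(\mathcal R(G))$.

\section{Diameter of tree associahedra}
\label{sec:statement}

For completeness, we include the usual proof of the upper bound~\cite{MP15,CLP18}.

\begin{lemma}
\label{lem:ub}
Every tree $G$ on $n$ vertices satisfies $\delta(\mathcal R(G))\leq 2n\log n$.
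\end{lemma}
\begin{proof}
The case $n=1$ is trivial, so let $n\geq 2$. There is a vertex $r$ such that the components of $G-r$ have sizes $n_i\leq n/2$~\cite{J69}: root $G$ anywhere, and take a lowest vertex with more than $n/2$ descendants, itself included. Given two search trees, bring $r$ to the root of each by rotating it with its parent at most $n-1$ times. By induction on the components of $G-r$, the distance between the two given trees is at most
\[
2(n-1)+\sum_i 2n_i\log n_i\;\leq\; 2n+2n\log(n/2)\;=\;2n\log n.\qedhere
\]
\end{proof}

Combined with Lemma~\ref{lem:main} below, this gives the theorem of~\cite{CLP18} with explicit constants.

\begin{theorem}
For every $n\geq 1$, the largest value of $\delta(\mathcal R(G))$ among the trees $G$ on $n$ vertices lies between $\frac12 n\log n-n$ and $2n\log n$. In particular, it is $\Theta(n\log n)$.
\end{theorem}

\section{Proof}
\label{sec:proof}

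\subsection{Preliminaries}

A {\em block} of a binary word is a maximal run of ones. Deleting a letter never increases the number of blocks. Inserting a letter increases it by at most one, and leaves it unchanged if the letter is inserted next to an equal one.

Let $G$ be a tree, let $S$ be a set of vertices inducing a connected subgraph, and let $c\in S$. Suppose that each vertex of $S$ is labeled $0$ or $1$. The {\em word} of a search tree on $G$ is obtained by reading the labels along the search path of $c$, skipping the vertices outside $S$. We say that a rotation on $u$ and $v$ {\em crosses} $S$ if $u$ and $v$ both belong to $S$ and have different labels.

\begin{lemma}
\label{lem:blocks}
A rotation increases the number of blocks of the word by at most one, and can increase it only if it crosses $S$.
\end{lemma}
\begin{proof}
Let $v$ be a child of $u$, and let $U$ consist of $u$ and its descendants before the rotation. If $c\notin U$, the search path of $c$ does not change. Otherwise there are three cases.
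\begin{enumerate}
\item {\em $c=v$, or $c$ is in a subtree that stays with $v$.} Then $u$ is deleted from the search path, and the number of blocks does not increase.

\item {\em $c$ is in a subtree handed over from $v$ to $u$.} Then the consecutive vertices $u$ and $v$ are swapped on the search path. The word changes only if the rotation crosses $S$. In that case it undergoes one deletion and one insertion, and gains at most one block.

\item {\em $c=u$, or $c$ is in a subtree of $u$ other than the one rooted at $v$.} Then $v$ is inserted in the search path just before $u$. If $v\notin S$, the word does not change, so let $v\in S$. No component of $G[U]-u$ contains both $v$ and $c$, hence the path from $v$ to $c$ in the tree $G[U]$ goes through $u$. Since $G$ is a tree and $G[S]$ is connected, this path lies in $S$, and therefore $u\in S$. Thus the label of $v$ is inserted next to that of $u$. This adds at most one block, and none if the two labels are equal.\qedhere
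\end{enumerate}
\end{proof}

\subsection{Lower bound}

Let $G_n$ be the tree on $\{0,1,\ldots,n-1\}$ in which each $x\geq 1$ is joined to the integer obtained by erasing the leading one of its binary expansion. When $n$ is a power of two, this is the familiar binomial tree.

Let $T_n$ be $G_n$ itself, rooted at $0$, and let $T'_n$ be the path $n-1,\ldots,1,0$, rooted at $n-1$; see Figure~\ref{fig:example}. Both are search trees on $G_n$: the first because $G_n$ is a tree, and the second because removing the largest vertex from $G_{m+1}$ leaves the connected graph $G_m$. We denote by $s(n)$ the total number of ones in the binary expansions of $0,1,\ldots,n-1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,
  w/.style={draw,circle,inner sep=1.5pt,font=\small},
  g/.style={w,fill=black!20}]
\node[w] (a0) at (1.5,3) {$0$};
\node[g] (a1) at (.5,2) {$1$};
\node[w] (a2) at (2,2) {$2$};
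\node[w] (a4) at (3,2) {$4$};
\node[g] (a3) at (0,1) {$3$};
\node[g] (a5) at (1,1) {$5$};
\node[w] (a6) at (2,1) {$6$};
\node[g] (a7) at (0,0) {$7$};
\draw (a7)--(a3)--(a1)--(a0)--(a2)--(a6) (a1)--(a5) (a0)--(a4);
\node at (.3,3) {$T_8$};
\node[g] (b7) at (5.5,3) {$7$};
\node[w] (b6) at (6.3,2.57) {$6$};
\node[g] (b5) at (7.1,2.14) {$5$};
\node[w] (b4) at (7.9,1.71) {$4$};
\node[g] (b3) at (8.7,1.29) {$3$};
\node[w] (b2) at (9.5,.86) {$2$};
\node[g] (b1) at (10.3,.43) {$1$};
\node[w] (b0) at (11.1,0) {$0$};
\draw (b7)--(b6)--(b5)--(b4)--(b3)--(b2)--(b1)--(b0);
\node at (4.6,3) {$T'_8$};
\end{tikzpicture}
\caption{\label{fig:example}The two search trees on $G_8$, with the set $S_{1,1}$ shaded. Its word is $0$ in $T_8$ and $1010$ in $T'_8$.}
\end{figure}

\begin{lemma}
\label{lem:main}
The rotation distance between $T_n$ and $T'_n$ is at least $s(n)$, and $s(n)\geq\frac12 n\log n-n$.
\end{lemma}
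\begin{proof}
By {\em bit $j$} of an integer we mean the coefficient of $2^j$ in its binary expansion. For $j\geq 0$ and $0\leq c<\min(2^j,n)$, let $S_{j,c}$ be the set of vertices congruent to $c$ modulo $2^j$, each labeled with its bit $j$. This set is connected in $G_n$, since erasing leading ones takes any of its elements to $c$ without leaving the set. Consider its word, read along the search path of $c$.

In $T_n$, the other vertices on this path are smaller than $c$, so the word is $0$ and has no block. In $T'_n$, the path visits all of $S_{j,c}$ in the order $\ldots,c+2\cdot 2^j,\,c+2^j,\,c$. The word is therefore $\ldots1010$, and has one block for each vertex labeled $1$. By Lemma~\ref{lem:blocks}, in any sequence of rotations from $T_n$ to $T'_n$, the number of rotations crossing $S_{j,c}$ is at least the number of vertices of $S_{j,c}$ whose bit $j$ is $1$.

A rotation on $u$ and $v$ crosses exactly one of these sets: $j$ must be the lowest bit in which $u$ and $v$ differ, and $c$ their common residue modulo $2^j$. We can thus add up the bounds over all $j$ and $c$. This counts each one in the expansion of each vertex once, so the sequence has length at least $s(n)$.

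Finally, bit $j$ of $0,1,2,\ldots$ alternates between runs of $2^j$ zeros and $2^j$ ones, so it equals $1$ for at least $(n-2^j)/2$ vertices. Hence
\[
s(n)\;\geq\;\sum_{j=0}^{\lfloor\log n\rfloor}\frac{n-2^j}{2}\;\geq\;\frac12 n\log n-n.\qedhere
\]
\end{proof}

This completes the proof of the theorem. We close with two complements.

\begin{remark}
The distance between $T_n$ and $T'_n$ is exactly $s(n)$. The vertex $n-1$ is a leaf of $T_n$, and its distance to the root is its number of ones. Rotate it with its parent until it becomes the root. At each step its subtree, if it has one, is rooted at a neighbor in $G_n$ of that parent, and is handed back to the parent. We thus end with $n-1$ on top of $T_{n-1}$. Continuing with $n-2,\ldots,1$ produces $T'_n$ after $s(n)$ rotations in total.
\end{remark}

\begin{remark}
Lemma~\ref{lem:blocks} also gives the bound of~\cite{CLP18} for the complete binary tree. Take as vertices the binary strings of length at most $k$, with each string $c$ of length less than $k$ adjacent to $c0$ and $c1$. Let $T$ be this tree rooted at the empty string. Let $T'$ be any search tree that starts with the $2^k$ leaves, in lexicographic order of their reversals. For $c$ of length $j<k$, let $S_c$ be the set of strings with prefix $c$, and label $1$ exactly those with prefix $c1$. Along the search path of $c$, the word of $S_c$ is $0$ in $T$, and starts with $2^{k-j-1}$ copies of $01$ in $T'$. A rotation on $u$ and $v$ can cross $S_c$ only if $c$ is their longest common prefix. The distance is therefore at least $\sum_{j<k}2^j\,2^{k-j-1}=k2^{k-1}$, which is $\Omega(n\log n)$ for $n=2^{k+1}-1$.
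\end{remark}

\begin{thebibliography}{99}

\bibitem{B22}
B.~A. Berendsohn.
The diameter of caterpillar associahedra.
In {\em Proc. SWAT 2022}, LIPIcs 227, pages 14:1--14:12, 2022.

\bibitem{BCIKL20}
P.~Bose, J.~Cardinal, J.~Iacono, G.~Koumoutsos, and S.~Langerman.
Competitive online search trees on trees.
In {\em Proc. SODA 2020}. arXiv:1908.00848.

\bibitem{CLP18}
J.~Cardinal, S.~Langerman, and P.~P\'erez-Lantero.
On the diameter of tree associahedra.
{\em Electron. J. Combin.}, 25(4):P4.18, 2018. arXiv:1803.11427.

\bibitem{CPV22}
J.~Cardinal, L.~Pournin, and M.~Valencia-Pabon.
Diameter estimates for graph associahedra.
{\em Ann. Comb.}, 26, 2022. arXiv:2106.16130.

\bibitem{CD06}
M.~Carr and S.~L. Devadoss.
Coxeter complexes and graph-associahedra.
{\em Topology Appl.}, 153:2155--2168, 2006.

\bibitem{DHIP07}
E.~D. Demaine, D.~Harmon, J.~Iacono, and M.~P\u{a}tra\c{s}cu.
Dynamic optimality---almost.
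{\em SIAM J. Comput.}, 37:240--251, 2007.

\bibitem{J69}
C.~Jordan.
Sur les assemblages de lignes.
{\em J. Reine Angew. Math.}, 70:185--190, 1869.

\bibitem{MP15}
T.~Manneville and V.~Pilaud.
Graph properties of graph associahedra.
{\em S\'em. Lothar. Combin.}, 73:B73d, 2015.

\bibitem{P09}
A.~Postnikov.
Permutohedra, associahedra, and beyond.
{\em Int. Math. Res. Not.}, 2009(6):1026--1106, 2009.

\bibitem{P14}
L.~Pournin.
The diameter of associahedra.
{\em Adv. Math.}, 259:13--42, 2014.

\bibitem{STT88}
D.~D. Sleator, R.~E. Tarjan, and W.~P. Thurston.
Rotation distance, triangulations, and hyperbolic geometry.
{\em J. Amer. Math. Soc.}, 1:647--681, 1988.

\bibitem{W89}
R.~Wilber.
Lower bounds for accessing binary search trees with rotations.
{\em SIAM J. Comput.}, 18:56--67, 1989.

\end{thebibliography}

\end{document}
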